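\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\red}{\operatorname{red}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathbb F}

\title{A short proof of the $2t-1$ bound for deletion codes\\
by colouring small blocks of conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
En Gad recently showed that $q$-ary codes of length $n$ correcting $t\ge2$
deletions, or more generally $t$ bounded substring edits, exist with
redundancy $(2t-1)\log_qn+O(\log_q\log_qn)$. We give a short,
self-contained proof of this theorem. As in the original, words are labelled
by a random linear function of their substring counts. Two changes remove
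most of the remaining work. First, we colour the conflicts between equally
labelled words with polylogarithmically many colours instead of two, so odd
cycles need no analysis. Second, we count substrings so long that an edited
one can still be located in the original word by approximate matching. A
direct count then replaces both the de Bruijn graph analysis and the
recursive reconstruction of the original proof.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The problem}

Let $\Sigma$ be an alphabet with $q\ge2$ letters, and let $t,b\ge1$ be
integers. A \emph{$b$-substring edit}, or simply an \emph{edit}, removes at
most $b$ consecutive letters from a word and writes at most $b$ letters in
their place. For $b=1$ these are the usual deletions, insertions and
substitutions. Call two words \emph{confusable} if at most $t$ edits applied
to each can make them equal. A code $\cC\subseteq\Sigma^n$ \emph{corrects
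$t$ edits} if its words are pairwise non-confusable, and its
\emph{redundancy} is $\red(\cC)=n-\log_q|\cC|$. We ask how small the
redundancy can be when $t,b,q$ are fixed and $n$ grows.

\subsection{The bounds known}

A word is confusable with $O(n^{2t})$ others, so a greedy code has redundancy
at most $2t\log_qn+O(1)$. Sphere packing shows that $t\log_qn-O(1)$ is
necessary. Both bounds go back to Levenshtein~\cite{Levenshtein}; see
also~\cite{SpeeWeber}. For $t\ge2$ the coefficient $2t$ stood until
En Gad~\cite{EnGad} lowered it to $2t-1$, the value that
Varshamov~\cite{Varshamov} had obtained in the Hamming metric. We know of no
other proof of En Gad's bound, and of no improvement to it.

\subsection{The result}

\begin{theorem}\label{thm:main}
Let $t,b\ge1$ and $q\ge2$. For all sufficiently large $n$, depending on
$t,b,q$, some code $\cC\subseteq\Sigma^n$ corrects $t$ $b$-substring edits
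and satisfies
\[
   \red(\cC)\le(2t-1)\log_qn+100\,t\log_q\log_qn .
\]
\end{theorem}

For $t\ge2$ this is \cite[Theorem~1.2]{EnGad}, with the explicit constant
$C_{t,b}=100t$, which we have not optimized. The case $b=1$ is
\cite[Theorem~1.1]{EnGad}. Our contribution is the proof. The only outside
result it uses is Bertrand's postulate: for every integer $N\ge1$ there is a
prime between $N$ and $2N$.

\subsection{Proof overview}\label{sec:idea}

Following En Gad, we keep the words with no repeated substring of length
$k\approx3\log_qn$, and label each by a random linear function of the counts
of its length-$L$ substrings, called grams. We use about $Mn^{2t-1}$ labels,
where $M$ is a power of $\log n$. A word $x$ then has about $n/M$
\emph{conflicts}, that is, confusable words with the same label. A conflict
changes $x$ at $2t$ sites, so a given place in $x$ is unlikely to take part
in any. This suggests that the conflicts fall into small blocks which act on
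different parts of the word. We can then colour the component of $x$ in the
conflict graph by adding up one colour for each block. Words with a common
label and a common colour form a code.

The obstacle is that moving to a conflicting word creates new grams, which
further conflicts can use. We deal with it by taking $L=k^3$. A gram that has
undergone $O(k)$ edits then still resembles only one part of $x$, so it has a
position in $x$. We explore the component of $x$, list linearly independent
conflicts, and link two of them when they have sites at nearby positions.
While no block has more than $k$ members, no gram has undergone more than
$O(k)$ edits, and positions keep their meaning. A block with $R>k$ members is
specified by $(2t-1)R+1$ positions and a polylogarithmic number of other
choices per member. It occurs with probability about $(Mn^{2t-1})^{-R}$, and
the one spare factor $n$ is harmless because $R>\log_qn$. So for most $x$
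every block stays small.

Large blocks are one of two obstructions treated in~\cite{EnGad}. The point
here is that they are the only one that needs treatment, and that positions
make them easy to count. Section~\ref{sec:related} says exactly what is
borrowed and what is replaced.

\subsection{Organization}

Sections~\ref{sec:spectra} and~\ref{sec:labels} set up spectra, positions and
labels. Section~\ref{sec:witness} colours a component unless it yields a
large block, Section~\ref{sec:count} counts large blocks, and
Section~\ref{sec:main} selects the code. Sections~\ref{sec:related}
and~\ref{sec:questions} discuss earlier work and open questions.

\section{Substring spectra and local replacements}\label{sec:spectra}

This section describes a pair of confusable words by $2t$ local replacements
and assigns positions to such replacements. From here on, constants in
$O(\cdot)$ may depend on $t,b,q$, and $n$ is sufficiently large. Put
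\[
   \beta=2tb,\qquad k=\lceil3\log_qn\rceil,\qquad L=k^3,\qquad
   D=8L^2,\qquad M=L^{15t},
\]
and fix a prime $p$ with $2Mn^{2t-1}\le p\le4Mn^{2t-1}$.

\subsection{Substring spectra}

Let $\cW$ be the set of words in $\Sigma^n$ in which no word of length $k$
occurs twice. Two given length-$k$ windows of a uniformly random word agree
with probability $q^{-k}\le n^{-3}$, even if they overlap, as one sees by
revealing the letters from left to right. Hence $|\cW|\ge(1-1/n)q^n$.

A \emph{gram} is a word of length $L$, and the grams of a word are its
substrings of that length. The \emph{spectrum} $S(y)\in\F_p^{\Sigma^L}$ lists
how often each gram occurs in $y$. All our words are shorter than $p$, so
nothing is lost by counting modulo $p$. For $y\in\cW$ every count is $0$
or~$1$.

\begin{lemma}[The spectrum determines the word; cf.~\cite{Ukkonen}]
\label{lem:spectrum}
If $y\in\cW$, $|z|<p$ and $S(z)=S(y)$, then $z=y$.
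\end{lemma}

\begin{proof}
The two words have the same grams and the same length. Consecutive grams of
$z$ overlap in a word of length $L-1\ge k$, which occurs only once in $y$, so
they are consecutive in $y$ too. Thus $z$ is a substring of $y$.
\end{proof}

\subsection{Alignments, sites and rules}

An \emph{alignment} of $y$ with $z$ is a pair of factorizations
\[
   y=Y_0U_1Y_1\cdots U_{2t}Y_{2t},\qquad
   z=Y_0V_1Y_1\cdots V_{2t}Y_{2t},\qquad |U_i|,|V_i|\le\beta,
\]
in which any factor may be empty. Confusable words have an alignment. Indeed,
edits are reversible, so at most $2t$ of them lead from $y$ to $z$. Each
removes at most $b$ letters, adds at most $b$, and opens at most one new gap
among the surviving letters of $y$. Take the $Y_i$ to be the stretches that
the gaps delimit, and pad with empty factors. The alignment is
\emph{separated} if $|Y_i|\ge2L$ for all $i$.

A \emph{site} is a quadruple of words $\sigma=(A,U,V,B)$ with $|A|=|B|=L$ and
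$|U|,|V|\le\beta$. Its \emph{grams} are those of $AUB$ and of $AVB$, and its
\emph{vector} is $\delta(\sigma)=S(AVB)-S(AUB)$. A \emph{rule} is a
$2t$-tuple of sites. Its grams are the grams of its sites, and its vector is
the sum of their vectors.

A separated alignment defines a rule with sites
$\sigma_i=(A_i,U_i,V_i,B_i)$, where $A_i$ consists of the last $L$ letters of
$Y_{i-1}$ and $B_i$ of the first $L$ letters of $Y_i$. The windows
$A_iU_iB_i$ are disjoint in $y$, and the windows $A_iV_iB_i$ are disjoint in
$z$. Replacing $U_i$ by $V_i$ affects only occurrences of grams inside the
$i$th window. So if $z_J$ arises from $y$ by making the replacements with
$i\in J$ only, then
\begin{equation}\label{eq:add}
   S(z_J)-S(y)=\sum_{i\in J}\delta(\sigma_i).
\end{equation}

\subsection{Locating edited grams}

Fix $x\in\cW$, and measure the distance between two words by the least number
of single-letter insertions and deletions leading from one to the other. For
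every gram $g\in\Sigma^L$ choose a nearest gram of $x$. The distance to it is
the \emph{height} $h(g)$, and its starting index in $x$ is the
\emph{position} $\pi(g)\in\{1,\dots,n\}$. A gram of $x$ has height zero and
its true position.

For a site $\sigma=(A,U,V,B)$, put $\pi(\sigma)=\pi(A)$, and let $h(\sigma)$
be the largest height of its grams. Call $\sigma$ \emph{low} if
$h(\sigma)\le3\beta(k+1)$.

\begin{lemma}[Heights and positions]\label{lem:position}
Let $\sigma=(A,U,V,B)$ be a site.
\begin{enumerate}
\item[(a)] If all grams of $AUB$ have height at most $h$, then
$h(\sigma)\le h+3\beta$.
\item[(b)] If $\sigma$ is low, then $|\pi(g)-\pi(\sigma)|\le D/4$ for every
gram $g$ of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a gram of $AVB$. If it meets both $A$ and $B$, replace its $V$ by
$U$; otherwise delete its letters in $V$. This costs at most $2\beta$ and
leaves a substring of $AUB$ whose length is within $\beta$ of $L$. Trimming
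or extending that substring to a gram of $AUB$ costs at most $\beta$.

(b) Consecutive grams $g,g'$ of $AUB$, or of $AVB$, are at distance at most
$2$. The grams of $x$ chosen for them are therefore at distance at most
$e=6\beta(k+1)+2=O(k)$. So these two grams of $x$ have a common substring of
length at least $(L-e)/(e+1)\ge k$. It occurs only once in $x$, so they
overlap, and $|\pi(g)-\pi(g')|<L$. Every gram of $\sigma$ is at most
$L+\beta\le2L$ such steps from $A$, and $2L^2=D/4$.
\end{proof}

\section{Random labels and the conflict graph}\label{sec:labels}

We now label the words and discard a few of them, so that each remaining
conflict comes from a rule that cannot be split.

Let $H\colon\F_p^{\Sigma^L}\to\F_p$ be a uniformly random linear map. It
vanishes on $R$ given linearly independent vectors with probability $p^{-R}$.
The \emph{label} of a word $y$ is $H(S(y))$. Call $y\in\cW$
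\emph{exceptional} if it has a non-separated alignment with some word
$z\ne y$, of any length, that has the same label.

\begin{lemma}[Exceptional words are rare]\label{lem:exceptional}
Each $y\in\cW$ is exceptional with probability $O(L/M)$.
\end{lemma}

\begin{proof}
Count the non-separated alignments of $y$. There are $O(L)$ choices for a
short factor $Y_i$ and its length, and $O(1)$ choices for the lengths $|U_j|$
and the words $V_j$. The other $2t$ lengths $|Y_j|$ have a prescribed sum,
which leaves $O(n^{2t-1})$ choices. By Lemma~\ref{lem:spectrum}, each
resulting $z\ne y$ has the label of $y$ with probability $1/p$.
\end{proof}

The vertices of the \emph{conflict graph} $\Gamma$ are the non-exceptional
words of $\cW$. Two distinct vertices are adjacent if they are confusable and
their labels agree. For each ordered edge $(y,z)$ fix an alignment. It is
separated because $y$ is not exceptional, so it defines a rule, whose sites
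we call the sites of the edge. By \eqref{eq:add} and
Lemma~\ref{lem:spectrum}, the vector of this rule is $S(z)-S(y)$, a nonzero
element of $\ker H$.

\begin{lemma}[Edges do not split]\label{lem:split}
Let $\sigma_1,\dots,\sigma_{2t}$ be the sites of an edge $(y,z)$.
\begin{enumerate}
\item[(a)] No two of these sites have a common gram.
\item[(b)] If $\sum_{i\in J}\delta(\sigma_i)$ is a nonzero element of
$\ker H$, then $J=\{1,\dots,2t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $L\ge2k+\beta$, a gram of $\sigma_i$ contains $k$ consecutive
letters of $A_i$ or of $B_i$. This word occurs once in $y$ and once in $z$,
both times inside the $i$th window. It therefore occurs in no other window.

(b) By \eqref{eq:add}, the word $z_J$ differs from $y$ and has the same
label. If $|J|<2t$, padding with empty factors gives a non-separated
alignment of $y$ with $z_J$, so $y$ would be exceptional.
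\end{proof}

\section{Bounded witnesses}\label{sec:witness}

This section shows that the component of $x$ in $\Gamma$ has an
$M$-colouring unless $H$ vanishes on a large block of rules. Heights and
positions refer to the fixed word $x\in\cW$. Two rules are \emph{linked} if
a site of one and a site of the other have positions at most $D$ apart. The
\emph{blocks} of a list of rules are its connected components under linking.

\begin{definition}[Witnesses]\label{def:witness}
A \emph{witness} at $x$ is a list of $R$ rules, $k<R\le5tk$, that forms a
single block, has linearly independent vectors, and satisfies the following
condition.
\begin{enumerate}
\item[(G)] For each site $\sigma=(A,U,V,B)$ of each rule, each of $A$ and $B$
is either a gram of an earlier rule, or a gram of $x$ whose position is
within $D$ of $\pi(\sigma)$.
\end{enumerate}
The set of witnesses does not depend on $H$. A witness \emph{survives} if $H$
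vanishes on all its vectors.
\end{definition}

We use the following observation twice. Suppose that the sites in a list of
rules have height at most $3\beta k$, and that $(y,z)$ is an edge with
$S(y)-S(x)$ in the span of the listed vectors. A gram of $y$ that is absent
from $x$ is a nonzero coordinate of $S(y)-S(x)$. Hence, using
Lemma~\ref{lem:position}(a) for the second assertion,
\begin{equation}\label{eq:pool}
\begin{gathered}
   \text{every gram of $y$ is a gram of $x$ or of a listed rule,}\\
   \text{and the sites of $(y,z)$ are low.}
\end{gathered}
\end{equation}

\subsection{Exploring a component}

\begin{lemma}[A spanning list with small blocks]\label{lem:explore}
Let $x$ be a vertex of $\Gamma$ at which no witness survives. Then there is a
list of rules, with vectors in $\ker H$, such that every block has at most
$k$ rules, every site has height at most $3\beta k$, and the vectors span a
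space containing $S(y)-S(x)$ for every $y$ in the component of $x$.
\end{lemma}

\begin{proof}
Start with the empty list. As long as the component has an edge $(y,z)$ with
$S(y)-S(x)$ inside the current span and $S(z)-S(x)$ outside it, append the
rule of that edge. The listed vectors are independent, so the process ends,
and by connectivity the final span is as required. We show by induction that
at every stage each block satisfies (G) in the order of listing, has some
number $j\le k$ of rules, and has all its sites of height at most $3\beta j$.

Suppose that the rule of $(y,z)$ is appended, and that the new block
containing it has $j$ rules. Let $\sigma=(A,U,V,B)$ be a site of this rule
and $g$ a gram of $AUB$. By \eqref{eq:pool} the site is low, so
$|\pi(g)-\pi(\sigma)|\le D/4$ by Lemma~\ref{lem:position}(b). Also by
\eqref{eq:pool}, either $g$ is a gram of $x$, and has height zero, or $g$ is
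a gram of a site $\tau$ listed earlier. In the second case $\tau$ is low too,
so $|\pi(\tau)-\pi(\sigma)|\le D/2$. The old block of $\tau$ is then part of
the new block, and so $h(g)\le3\beta(j-1)$. This proves (G) for $\sigma$, and
Lemma~\ref{lem:position}(a) gives $h(\sigma)\le3\beta j$. The older rules
keep both properties, since blocks only grow.

Sites in different old blocks have positions more than $D$ apart. Each of the
$2t$ new sites is therefore within $D$ of sites from at most two old blocks,
and $j\le4tk+1\le5tk$. If $j>k$, the new block would be a surviving witness.
Hence $j\le k$.
\end{proof}

\subsection{Colouring block by block}

\begin{lemma}[Few colours suffice]\label{lem:colour}
Let $x$ be a vertex of $\Gamma$ at which no witness survives. Then its
component has a proper colouring with $M$ colours.
\end{lemma}

\begin{proof}
Take the list from Lemma~\ref{lem:explore}, so that \eqref{eq:pool} holds for
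every edge of the component. For a block $F$, let $G_F$ be the set of grams
of its rules. If a low site shares a gram with each of two listed sites,
their positions are within $4\cdot D/4=D$ by Lemma~\ref{lem:position}(b).
Thus
\begin{equation}\label{eq:one}
   \text{a low site has grams in at most one of the sets $G_F$.}
\end{equation}
In particular, these sets are disjoint.

\emph{Each edge belongs to one block.} Let $(y,z)$ be an edge of the
component, with sites $\sigma_i$ and difference $w=S(z)-S(y)$. Since $w$ is
in the span of the listed vectors, $w=\sum_Fw_F$ with $w_F$ in the span of
the vectors of $F$. Each $w_F$ lies in $\ker H$ and is the restriction of $w$
to $G_F$. Choose $F$ with $w_F\ne0$, and let $J$ index the sites that have a
gram in $G_F$. By Lemma~\ref{lem:split}(a), the support of each
$\delta(\sigma_i)$ lies in that of $w$, hence in $\bigcup_{F'}G_{F'}$. For
$i\in J$ it then lies in $G_F$, by \eqref{eq:one}. Therefore
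$w_F=\sum_{i\in J}\delta(\sigma_i)$, and Lemma~\ref{lem:split}(b) shows that
$J$ indexes all the sites. So $w=w_F$, and every site of the edge has a gram
in $G_F$. We say that the edge \emph{belongs} to $F$.

\emph{Each block has few differences.} Let $(A,U,V,B)$ be a site of an edge
that belongs to $F$. By \eqref{eq:pool} and \eqref{eq:one}, each of $A$ and
$B$ lies in $G_F$ or is a gram of $x$. In the latter case
Lemma~\ref{lem:position}(b) places it within $3D/4$ of the position of a site
of $F$. The block has at most $2tk$ sites, each with $O(L)$ grams. This
leaves $O(kL^2)\le L^3$ choices for each of $A$ and $B$, and $O(1)$ choices
for $U$ and $V$. So there are at most $L^7$ possible sites, and the edges
belonging to $F$ have at most $L^{14t}<M$ distinct differences.

\emph{The colours.} These differences are nonzero, are supported on $G_F$,
and have entries $0,\pm1$, which we now read as integers. Give the grams in
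$G_F$ independent uniform weights in $\mathbb Z/M\mathbb Z$. Each difference
has weighted sum zero with probability $1/M$, so some choice of weights makes
all these sums nonzero. Make such a choice for every block, which is possible
because the sets $G_F$ are disjoint, and give all other grams weight zero.
Colour each word by the total weight of its grams. The colours of adjacent
words differ by one of the nonzero sums.
\end{proof}

\section{Counting witnesses}\label{sec:count}

A witness is counted in two passes, first the positions of its sites and then
their letters. The first pass is the source of the coefficient $2t-1$.

\begin{lemma}[Counting witnesses]\label{lem:count}
For each $x\in\cW$ and each $R$, there are at most $(Mn^{2t-1})^R$ witnesses
at $x$ with $R$ rules.
\end{lemma}

\begin{proof}
We may assume $k<R\le5tk$.

\emph{Positions.} The rules form one block, so they can be visited in an
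order in which each rule after the first is linked to one already visited.
There are $R!\le L^R$ orders, and $n^{2t}$ choices of positions for the first
rule. Each later rule has a site within $D$ of a position already chosen.
Naming this site and its position takes at most
$2t\cdot2tR\cdot(2D+1)\le L^3$ choices, and the positions of the other sites
take at most $n^{2t-1}$. The total is at most $n(L^4n^{2t-1})^R$.

\emph{Letters.} Now go through the rules in the order of the list. By (G),
each of the words $A$ and $B$ of a site is one of the $O(kL)$ grams of earlier
rules, or one of at most $2D+1$ grams of $x$ near the position just chosen for
that site. There are $O(1)$ choices for $U$ and $V$. This gives
$O(L^4)\le L^5$ choices per site, and $L^{10t}$ per rule.

Finally $n\le q^k\le L^R$, so the number of witnesses is at most
$(L^{10t+5}n^{2t-1})^R\le(Mn^{2t-1})^R$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

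Call $x\in\cW$ \emph{good} if it is not exceptional and no witness at $x$
survives. A witness with $R$ rules survives with probability $p^{-R}$, and
$p\ge2Mn^{2t-1}$. By Lemmas~\ref{lem:exceptional} and~\ref{lem:count}, each
$x\in\cW$ fails to be good with probability at most
\[
   O(L/M)+\sum_{R>k}2^{-R}=o(1).
\]
Since $|\cW|\ge(1-1/n)q^n$, we can fix $H$ so that at least $q^n/2$ words are
good.

Using Lemma~\ref{lem:colour}, properly colour each component of $\Gamma$ that
contains a good word, with the same set of $M$ colours. There are $pM$ pairs
of a label and a colour, so some set $\cC$ of at least $q^n/(2pM)$ good words
shares one pair. Two distinct confusable words of $\cC$ would be adjacent in
$\Gamma$ and have equal colours, which is impossible. Thus $\cC$ corrects $t$
edits, and
\[
   \red(\cC)\le\log_q\bigl(8M^2n^{2t-1}\bigr)
   \le(2t-1)\log_qn+90\,t\log_qk+3 .
\]
As $\log_qk=\log_q\log_qn+O(1)$, Theorem~\ref{thm:main} follows for all
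sufficiently large $n$. \qed

\section{Related work}\label{sec:related}

The framework of this proof is En Gad's~\cite{EnGad}. From his paper we take
the random linear label on the spectra of repeat-free words, the removal of
words with non-separated conflicts, and the greedy listing of independent
differences. Condition (G) adapts his generating sequences. He also observed
that a block of $R$ rules needs only $(2t-1)R+1$ positions, and that the last
position can be absorbed when $R$ is large (his Lemmas~4.5 and~4.6). We have
kept his terms \emph{rule}, \emph{block} and \emph{witness} for the
corresponding objects. The pigeonhole step in Lemma~\ref{lem:position}(b) is
a many-edit version of the one in his Lemma~2.3.

The two proofs differ in two places. First, En Gad shows that most words lie
in bipartite components. For this he follows an odd closed walk to a linear
relation, shows that the relation forces overlaps, and enlarges it to a
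second kind of witness (his Sections~4.1--4.3). Lemma~\ref{lem:colour} makes
all of this unnecessary by tolerating relations inside a block. The
hypothesis $t\ge2$ disappears with it. Second, his grams have length
$O(\log n)$. He describes each edit exactly, as a pair of internally disjoint
paths in the de Bruijn graph, and counts witnesses by a nested procedure that
transfers known letters from one path to another (his Sections~2.2--2.4
and~5). With longer grams, Lemma~\ref{lem:position} and the two passes of
Lemma~\ref{lem:count} take the place of both steps. His longer argument does
give a structural fact that ours does not, namely that two colours suffice.

Adding one colour per block is the idea behind Sabidussi's theorem on the
chromatic number of a Cartesian product~\cite{Sabidussi}. Showing by a union
bound that rare local events form small clusters, and then treating each
cluster separately, is familiar from Beck's work on the local
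lemma~\cite{Beck}. Labelling first and colouring the remaining conflicts
afterwards was used for edit codes by Li, Gabrys and
Farnoud~\cite{LiGabrysFarnoud}.

Before~\cite{EnGad}, Alon et al.~\cite{AlonEtAl} had gained a logarithmic
factor over the size of the greedy deletion code. Efficiently encodable and
decodable edit codes have recently reached the coefficient $2t$, in work of
Bui et al.~\cite{BuiEtAl}, Gabrys, Singhvi and
Yaakobi~\cite{GabrysSinghviYaakobi}, and Xie and Chen~\cite{XieChen}. For a
single substring edit the coefficient $1$ is already attained by explicit
codes; see Ye and Ge~\cite{YeGe}.

\section{Further questions}\label{sec:questions}

The three questions raised in~\cite{EnGad} remain open. The first is whether
the doubly logarithmic term can be removed. Here the factor $M$ is paid
twice, once in the labels and once in the colours. The second is the optimal
coefficient, which lies between $t$ and $2t-1$. With far fewer than
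$n^{2t-1}$ random labels, a typical place in a word should take part in many
conflicts, so we do not expect small blocks in that range. The third is
whether $2t-1$ can be attained efficiently. For a good word, the colour
depends on polylogarithmically many grams per block, and it would be
interesting to know whether this can be turned into an encoder and a decoder.

\end{document}
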